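\documentclass[aps,prx,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CCZ}{\mathrm{CCZ}}

\begin{document}

\title{Batched arbitrary-angle logical operations with constant space-time overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batching allows quantum LDPC (qLDPC) codes to apply Clifford gates to many code blocks at constant space-time overhead. Many algorithms, however, use continuous angles, and approximating each angle by discrete gates adds a factor that grows with the precision. Here we remove this factor. For any CSS qLDPC code of length $n$ and any depth-$D$ circuit of \emph{arbitrary} two-qubit gates, we apply the circuit to $B$ blocks with error $\eps$ using $O(nB)$ noisy qubits and depth $O(D)+\mathrm{polylog}(nBD/\eps)$. A polylogarithmic batch size and a logarithmic distance suffice. As in earlier batched constructions, we assume long-range gates and free classical computation. The main step is a compiler from continuous gates to adaptive Clifford+$T$ circuits that has constant overhead in \emph{both width and depth} when gates repeat within each layer. It prepares phase states at constant volume per state, and it lets the data run ahead of rotations that have not yet succeeded. To make the compiled circuit fault tolerant, we use recently constructed classical LDPC codes with the multiplication property. As an application, a single product-formula simulation of a translation-invariant lattice Hamiltonian runs with constant overhead in space and time, whatever its rotation angles.
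\end{abstract}

\maketitle

\section{Introduction}

Constant-rate quantum low-density parity-check (qLDPC) codes protect a memory with a constant number of physical qubits per logical qubit~\cite{gottesman}. It is harder to make computation equally cheap in both space and time. For general circuits, the best published schemes with constant space overhead have a logarithmic time overhead~\cite{nguyen,hanliu}. Xu \emph{et al.}~\cite{xu} showed that this slowdown disappears when the same Clifford circuit acts on a batch of code blocks. Their gadgets apply to any CSS qLDPC code and have constant space-time overhead. Their non-Clifford gates cost a factor $\tilde O(\log^3 n)$ on a code of length $n$, before distillation.

Constant-overhead gadgets are also known for addressable Clifford gates~\cite{gcz} and for injection and ejection~\cite{gg} on particular codes. Good qLDPC codes now support linearly many transversal gates from any fixed level of the Clifford hierarchy~\cite{li,hsin}. These results all concern finite gate sets, as transversal constructions must~\cite{eastin}. Yet the circuits best suited to batching, such as product formulas for lattice dynamics, have continuous angles. Standard synthesis spends $O(\log(1/\eps))$ layers of discrete gates on a rotation of accuracy $\eps$~\cite{ross}, and this factor would remain even if every discrete gate had constant overhead.

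Several techniques reduce one part of the cost of a rotation. Hamming-weight phasing~\cite{gidney} and catalyst towers~\cite{gidneyfowler,sun} lower the $T$ count of repeated rotations, at a depth that grows with the batch or the tower. Catalytic circuits reach constant $T$ depth, using a catalyst of size growing with $\log(1/\eps)$ for each simultaneous rotation~\cite{kim,kimlaak}. Repeat-until-success injection takes two attempts on average~\cite{jones}, but its resource states must be supplied, and a wide layer waits for its slowest qubit. Most recently, Zhang \emph{et al.}~\cite{zhang} obtained adaptive Clifford+$T$ compilation with constant overhead in the number of gates. A fault-tolerant machine also pays for idle qubits, so here we need to control width and depth together.

In this work, we show that batched circuits of arbitrary two-qubit gates have constant space-time overhead on any constant-rate CSS qLDPC code (Theorem~\ref{thm:main}). This extends the batched Clifford theorem of Ref.~\cite{xu} from a finite group to all of $U(4)$, with no residual factor for non-Clifford gates, distillation or synthesis. The main new step is a compiler with constant overhead in width and depth (Theorem~\ref{thm:compile}), whose proof uses only textbook results. We then run its output fault-tolerantly (Theorem~\ref{thm:ft}) and apply the combination to a single lattice simulation (Corollary~\ref{cor:lattice}).

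The results are asymptotic. The constants are large, the batch size is a fixed but unoptimized power of a logarithm, and the depth includes an additive start-up term. We do not improve on Refs.~\cite{nguyen,hanliu} for circuits without repeated structure.

\section{Batched logical operations with arbitrary angles}

As in Ref.~\cite{xu}, gates may connect any qubits, decoders return minimum-weight corrections, and classical computation is noiseless and takes no time. The physical operations are $X$- and $Z$-basis preparations and measurements, Pauli gates, CNOT, $\CCZ$ and $T^{\pm1}$. Any location, including an idle or input qubit, may suffer a Pauli fault or a flipped outcome. The faults are drawn before the run and are \emph{locally stochastic} with rate $p$: any $s$ given locations are all faulty with probability at most $p^s$. A matrix is \emph{sparse} if its row and column weights are bounded by a constant, and a code is LDPC if it has sparse check matrices. Throughout, $0<\eps<1/4$.

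\subsection{Arbitrary gates on any CSS qLDPC code}

We say that a physical circuit \emph{$\eps$-implements} a logical unitary $U$ if the following holds outside a set of fault configurations of probability at most $\eps$. The circuit applies a logical channel within diamond distance $\eps$ of $U$ and leaves a Pauli error on the output blocks. This error is locally stochastic, with a rate that tends to zero with $p$ and does not depend on the size of the computation.

\begin{theorem}[Batched arbitrary gates]\label{thm:main}
Fix a bound on the row and column weights of the checks. There are constants $p_0>0$ and $c$ with the following property. Let $Q$ be an $[[n,K,d]]$ CSS code obeying this bound, in its canonical logical basis. Let $U$ be a depth-$D$ circuit of arbitrary one- and two-qubit gates on $K$ qubits, and put $L=\lceil\log_2(nBD/\eps)\rceil$. If $B\ge L^c$, $d\ge cL$ and $p<p_0$, then $U^{\otimes B}$ can be $\eps$-implemented on $B$ blocks of $Q$ with
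\begin{equation}
O(nB)\ \text{qubits}\qquad\text{and}\qquad\text{depth } O(D+L^c).
\end{equation}
Each block may omit its own subset of the gates of $U$. Only $O(D+\log L)$ layers follow the arrival of the input.
\end{theorem}

The implied constants depend neither on the gates nor on $\eps$. For a constant-rate code and $D\ge L^c$, the overhead is therefore constant in both space and time. The code $Q$ may be a direct sum of smaller blocks, so gates between blocks are included.

\subsection{Rotations with constant overhead in width and depth}

We arrange qubits in an array of $K$ \emph{sites} and $k$ \emph{lanes}, with one qubit per site in each lane. Later, each site will be one code block, and the lanes will be its logical qubits.

\begin{definition}[Batched circuit]
Each layer of a batched circuit consists of operations on disjoint sites. An operation either applies a one- or two-qubit unitary to one or two sites, in any chosen subset of the lanes, or permutes the lanes of one site. The \emph{type} of an operation is its unitary or its permutation.
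\end{definition}

The compiler must produce a circuit that is laid out identically in every lane, although the measurement outcomes differ between lanes.

\begin{definition}[Scheduled circuit]
A scheduled circuit has a fixed layout of preparations, measurements, $H$, CNOT, $\CCZ$ and $T$ gates, each acting in all lanes, and of lane permutations. It also has Pauli gates and swaps at fixed positions, which are switched on or off lane by lane according to earlier outcomes. Its width is the largest number of sites in use at once. Given a parameter $L$, we count each $T$ gate as $L^3$ sites.
\end{definition}

Any gate can be made conditional, by using conditional swaps to move its operands to a place where it is always applied. The charge $L^3$ lets us implement the few $T$ gates with a low-rate code.

\begin{theorem}[Constant-overhead compilation]\label{thm:compile}
There is a constant $c$ with the following property. Consider a batched circuit with $k$ lanes, $K$ sites, depth $D$ and at most $M\ge1$ types per layer, and put $L=\lceil\log_2(kKD/\eps)\rceil$. It is reproduced within diamond distance $\eps$ by a scheduled circuit with $k$ lanes and
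\begin{equation}
\text{width } O(K+ML^c),\qquad \text{depth } O(D+L^c).
\end{equation}
The only lane permutations are those of the target, and only $O(D+\log L)$ layers follow the arrival of the input.
\end{theorem}

The case $k=1$ concerns ordinary circuits with any connectivity. If each layer has at most $K/L^c$ distinct gates and $D\ge L^c$, then the circuit compiles to adaptive Clifford+$T$ gates with constant overhead in width and depth.

The compiler has three parts. First, a constant-size gadget turns six phase states into sixteen on average. Iterating it yields phase states of any angle at constant volume per state.

Second, the data never wait for a rotation. Each rotation is moved to an ancilla, as in time-optimal computation~\cite{fowler}, and is attempted there until it succeeds. An ancilla cannot start until the earlier ancillas that determine the sign of its angle have finished, so delays spread. We show that the fraction of ancillas still waiting after $a$ rounds nevertheless decays exponentially in $a$. The waiting ancillas thus fit into registers of geometrically decreasing size.

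Third, after $O(\log L)$ rounds the remaining ancillas are rare enough to be finished by an expensive constant-depth gadget. This also limits how far a delay can spread, so no assumption on the connectivity is needed. The proof is in Sec.~\ref{sec:methods}.

\subsection{Fault-tolerant execution}

Scheduled circuits use $\CCZ$ gates at constant density, so these gates must have constant overhead. We obtain them from classical codes. Good LDPC codes with the multiplication property are constructed in Ref.~\cite{mult}, and constant-rate codes of this kind in characteristic two arise as the degree-zero cocycles in Ref.~\cite{li}. We use these results as a black box, in the following form.

\begin{fact}[Multiplicative LDPC codes]\label{fact:mult}
There is a finite field $\F$ of characteristic two, and an infinite increasing sequence of lengths $n$, each at most a fixed power of the preceding one, with linear codes $C,C'\subseteq\F^n$ such that: (i) both codes have sparse check matrices; (ii) $\dim C=\Omega(n)$; (iii) $C'$ has distance $n^{\Omega(1)}$; and (iv) the coordinatewise product of any two words of $C$ lies in $C'$.
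\end{fact}

This is the only recent result that we use without proof. Theorem~\ref{thm:ft}, and through it Theorem~\ref{thm:main} and Corollary~\ref{cor:lattice}, depend on it, including its conditions on the field and the lengths. Theorem~\ref{thm:compile} does not.

\begin{theorem}[Execution of scheduled circuits]\label{thm:ft}
There are constants $c$ and $p_0>0$ with the following property. Consider a scheduled circuit with $k$ lanes, width $K$, depth $D$ and at most $M\ge1$ distinct lane permutations per layer. Let $L\ge\log_2(kKD/\eps)$ and $k\ge L^c$. For $p<p_0$, the circuit can be run with $O(k(K+ML^c))$ physical qubits and depth $O(D)$. Its logical action is exact outside a set of fault configurations of probability at most $\eps$.

Moreover, let $Q$ be an $[[n,K_Q,d]]$ CSS qLDPC code, and let $b,d\ge cL$ and $L\ge\log_2(bkn/\eps)$. Then the logical qubits of $bk$ blocks of $Q$ can be moved into or out of $bK_Q$ sites, with $b$ blocks per lane, in constant depth with $O(bkn)$ qubits and with the same guarantee. The output blocks carry locally stochastic errors whose rate tends to zero with $p$. Here $p_0$ depends on the check weights of $Q$.
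\end{theorem}

The proof combines batched preparation and switching~\cite{xu} with a cup-product gate~\cite{golowichlin,gtz}. We give it in full in the Supplementary Information, because we need guarantees that compose and a logical basis that can be reached at linear cost.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k=\lceil L^{c'}\rceil$ for a large constant $c'$, and put $b=\lceil B/k\rceil$. For large enough $c$ we have $b\ge L^{c'}$. Pad the batch with dummy blocks and move it into $bK$ sites. The target is then a batched circuit with at most $K$ types per layer, since all $b$ copies in a lane use the same gates. Theorem~\ref{thm:compile} gives a scheduled circuit of width $O(bK+KL^{c'})=O(bK)$. Run it by Theorem~\ref{thm:ft} and move the data back. Applying each step with error $\eps/4$ gives the claim.
\end{proof}

\section{Application to quantum simulation}

A large lattice supplies its own batch, because distant regions can occupy different lanes.

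\begin{corollary}[Lattice circuits]\label{cor:lattice}
Fix a spatial dimension and an integer $M_0$. Let $U$ be a depth-$D$ circuit of one-qubit and nearest-neighbor gates on a hypercubic lattice of $N$ qubits with equal sides. Suppose each layer has at most $M_0$ distinct gates, which may be arbitrary unitaries placed anywhere. Put $L=\lceil\log_2(ND/\eps)\rceil$, and assume $N\ge L^c$ for a suitable constant $c$. Below a constant noise threshold, the computational-basis distribution of $U\ket{0}^{\otimes N}$ can be sampled within total variation distance $\eps$ with $O(N)$ qubits and depth $O(D+L^c)$.
\end{corollary}

\begin{proof}
Take $k=\lceil L^{c'}\rceil$. Pad the first axis with idle qubits and cut the lattice into $k$ slabs of equal, even thickness. Each slab is one lane. Split every layer into $O(1)$ layers according to the gate, its orientation, and the parity of its edge. Gates inside slabs then act on fixed disjoint pairs of sites, in chosen subsets of the lanes. A gate between slabs joins the last sheet of one lane to the first sheet of the next. To apply these gates, cyclically shift the lanes of the sites in the first sheet, apply the gates, and shift back. We obtain a batched circuit with $K=O(N/k)$, depth $O(D)$ and $M=O(1)$. Theorems~\ref{thm:compile} and~\ref{thm:ft} finish the proof.
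\end{proof}

Bounded-range gates and periodic boundaries reduce to this case by swaps and folding. As an example, consider the XXZ model studied in Ref.~\cite{xu}. A product formula of fixed order with $r$ steps has depth $O(r)$ and a bounded number of distinct gates per layer. It therefore runs with $O(N)$ noisy qubits in depth $O(r)+\mathrm{polylog}(Nr/\eps)$. The couplings may vary in time, and the lattice may have boundaries or vacancies. The corollary reproduces the given circuit, so the Trotter error is unchanged.

\section{Conclusion and discussion}

For batched circuits, neither fault tolerance nor the restriction to a discrete gate set needs to cost more than a constant factor in width and depth. The precision enters only through the batch size, the code distance and an additive start-up time.

Three limitations remain. We have not tried to minimize the exponent of the batch size. We do not count classical processing, which here includes routing and Pauli-frame tracking as well as decoding. Finally, the compiler is efficient only when gates repeat within a layer, and the fault-tolerant layer only when the wiring repeats across lanes. It would be interesting to know how far either requirement can be relaxed.

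\section{Methods}\label{sec:methods}

This section proves Theorem~\ref{thm:compile}. All operations here are noiseless. We write $R(\phi)=\mathrm{diag}(1,e^{i\phi})$, $\ket{\phi}=R(\phi)\ket{+}$ and $\lambda=3/4$. The first three constructions act within one lane.

\subsection{Routing with a fixed layout}

\begin{lemma}\label{lem:route}
There is a constant-depth scheduled circuit on $O(m)$ qubits that takes a classical description of a subset $S$ of its $m$ inputs and moves these qubits, in a known order, to its first $|S|$ outputs. The other inputs are undisturbed.
\end{lemma}

\begin{proof}
A superconcentrator is a directed graph with $m$ inputs and $m$ outputs, in which any set of inputs can be joined to any equally large set of outputs by vertex-disjoint paths. Such graphs exist with $O(m)$ edges~\cite{pippenger}, and replacing vertices by binary trees bounds the degree. Prepare a Bell pair on every edge, and choose paths from $S$ to the first $|S|$ outputs. At each vertex of a path other than the last, conditional swaps bring the incoming and outgoing qubits to two fixed positions, where a Bell measurement is always performed. At the last vertex, they bring the incoming qubit to the output. This teleports each selected qubit along its path, up to a known Pauli that we correct.
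\end{proof}

\subsection{Phase-state factories}

Fix an angle $\theta$, and say that $\ket{2^j\theta}$ has \emph{order} $j$. The next gadget is a heralded form of phase-gradient addition and Hamming-weight phasing~\cite{gidney,vidal}.

\begin{lemma}\label{lem:factory}
Let $s\ge3$ and $g_*\ge\log_{4/3}m$. From $O(s)$ states of each order $j<\ell+5(g_*+1)$, a scheduled circuit produces $m$ states of each order $j<\ell$, except with probability at most $(g_*+1)(\ell+5g_*)e^{-s/8}$. It consists of constant-depth generations $g=g_*,\dots,1,0$, and generation $g$ uses $O\big((\lambda^gm+s)(\ell+5g)\big)$ qubits.
\end{lemma}

\begin{proof}
Put $\phi=2^j\theta$. One state of each order $j,\dots,j+5$ together form the register $\frac18\sum_{w=0}^{63}e^{i\phi w}\ket{w}$. Prepare $32$ further qubits in $\ket{+}$, subtract their Hamming weight $|x|$ from $w$ modulo $64$, and measure the register. This is a fixed circuit of Toffoli, CNOT and $X$ gates. The outcome $y$ is uniform, and the remaining state is proportional to
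\begin{equation}
\sum_{x\in\{0,1\}^{32}}e^{i\phi\,[(y+|x|)\bmod 64]}\ket{x}.
\end{equation}
If $y\le31$, the sum $y+|x|$ never wraps around, and this state is $\ket{\phi}^{\otimes32}$. A run thus succeeds with probability $1/2$.

Generation $g$ makes $u_g=\lceil\lambda^gm\rceil+s$ runs for each order $j<\ell+5g$. It consumes at most $6u_g$ states of each order $j<\ell+5g+5$. By Hoeffding's inequality, at least a quarter of the runs for a given order succeed, except with probability $e^{-s/8}$. In that case the generation has at least $8u_g$ outputs of that order. These suffice, since $8u_0\ge m$ and, for $g\ge1$,
\begin{equation}
8u_g\ge6\lambda^{g-1}m+8s\ge6u_{g-1}.
\end{equation}
Lemma~\ref{lem:route} moves the successful outputs to fixed positions. The first generation needs $6u_{g_*}\le6(s+1)$ states of each order, and a union bound gives the failure probability.
\end{proof}

\subsection{A deterministic rotation}

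Kim~\cite{kim} obtained rotations in constant $T$ depth by phase kickback from a finite-field catalyst. We use a variant based on residues.

\begin{lemma}\label{lem:det}
For every angle $\phi$ and integer $s\ge2$, there is a state that can be prepared with $O(s^3)$ arbitrary two-qubit gates and has the following use. Given this state, a constant-depth scheduled circuit on $O(s^3)$ qubits applies $R(\phi')$ to a qubit, where $|\phi'-\phi|\le\pi2^{-s}$.
\end{lemma}

\begin{proof}
Let $q$ range over the first $s$ primes. Their product is at least $2^s$ and their sum is $O(s^3)$. By the Chinese remainder theorem, there are integers $r_q$ such that $\phi'=2\pi\sum_qr_q/q$ has the required accuracy. For each $q$, prepare
\begin{equation}
q^{-1/2}\sum_{w=0}^{q-1}e^{-2\pi ir_qw/q}\ket{e_w},
\end{equation}
where $e_w$ is the $q$-bit string with a single $1$ at position $w$. This takes $O(q)$ gates. The cyclic shift of the $q$ qubits multiplies the state by $e^{2\pi ir_q/q}$. Controlling all the shifts on the target qubit therefore applies $R(\phi')$.

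A cyclic shift is two layers of disjoint swaps, so the controlled shifts have constant depth once the control is fanned out. To fan it out, prepare a chain of $\ket{+}$ states beside it, measure the neighboring $ZZ$ parities, and apply $X$ corrections. Afterwards, measure the copies in the $X$ basis and apply a $Z$ correction.
\end{proof}

\subsection{Deferred rotations}

Up to a phase, every two-qubit unitary is a fixed pattern of $H$ gates, CNOTs and rotations $R$, in which only the angles depend on the unitary~\cite{vatan}. We may therefore write the target as $O(D)$ \emph{stages}. Stage $t$ applies a layer $V_t$ of $H$ gates, CNOTs and lane permutations on disjoint sites. It then rotates every qubit, possibly by angle zero. In each lane, the qubits of a stage form at most $2M+1$ \emph{groups} with a common angle, and the groups are the same in all lanes.

We give each rotation an ancilla. The \emph{parents} of the ancilla for qubit $v$ in stage $t$ are the stage-$(t-1)$ ancillas of the qubits that $V_t$ connects to $v$. Every ancilla has at most two parents and at most two children.

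Time is divided into \emph{rounds} of constant depth. In round $9t$, we apply $V_t$ to the data and copy every data qubit onto a fresh ancilla $\ket{0}$ with a CNOT. This ancilla has \emph{age} $a$ in round $9t+a$. The data follow this timetable regardless of what happens to the ancillas.

To \emph{resolve} an ancilla with angle $\theta$, we apply $R(\sigma\theta)$ to it for a sign $\sigma$ and measure it in the $X$ basis, with outcome $\mu$. These operations commute with all later gates on the data. For any fixed record of outcomes, their effect is thus to apply $Z^\mu R(\sigma\theta)/\sqrt2$ to the data qubit at the moment it was copied.

Suppose the data at that moment differ from the ideal state by a Pauli operator $F$. Choose $\sigma=-1$ if $F$ acts on the qubit as $X$ or $Y$, and $\sigma=1$ otherwise. Then $R(\sigma\theta)F\propto FR(\theta)$, so the data still differ from the ideal state by a Pauli operator. The sign depends only on the outcomes $\mu$ of the ancestors of the ancilla.

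We call an ancilla \emph{ready} if its parents were resolved in earlier rounds, and we act only on ready ancillas. By induction, all ancestors of a ready ancilla are resolved, so its sign is known. The accumulated Pauli operator is corrected at the end. To omit a gate in a lane, we switch off its $H$ gates, CNOTs and copying CNOTs. Its ancillas are processed as usual, and their outcomes $\mu$ are ignored.

Fix a cutoff age $A$. In every round, each ready unresolved ancilla of age $a<A$ makes one \emph{attempt}, as in Ref.~\cite{jones}. After $j$ failed attempts, it still needs the rotation $R(\sigma2^j\theta)$, where $j\le a$. Apply a CNOT from the ancilla to $\ket{2^j\theta}$ and measure that qubit in the $Z$ basis. Up to phases, the two Kraus operators are $R(\pm2^j\theta)/\sqrt2$. With probability exactly $1/2$, whatever the history, the sign is right and the ancilla can be resolved. Otherwise it now needs $R(\sigma2^{j+1}\theta)$.

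At age $A$, we finish the rotation using Lemma~\ref{lem:det}. By induction on the stage, the parents of such an ancilla were resolved at least nine rounds earlier, so it is ready. Hence every ancilla is resolved by age $A$.

\subsection{The number of waiting ancillas}

An ancilla is \emph{pending} at age $a$ if it was not resolved at an earlier age. The next bound is in the spirit of the constant-slowdown analysis of asynchronous networks~\cite{berman}. We need it to hold for every group at once.

\begin{lemma}\label{lem:backlog}
Consider a group of $b$ qubits, an age $a\le A$ and an integer $s\ge1$. The number of its ancillas pending at age $a$ exceeds
\begin{equation}
b_a=\lceil2\lambda^ab\rceil+4^As
\end{equation}
with probability at most $4^A2^{-s}$.
\end{lemma}

\begin{proof}
Draw an independent fair coin for every ancilla and every age below $A$, and let an attempt succeed when its coin shows heads. This gives the correct joint distribution. An ancilla is resolved at its first head after it becomes ready, or else at age $A$. For fixed coins, delaying one ancilla can only delay the others.

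Let the group belong to stage $t$. We may assume $t>A$, since prepending idle stages only causes delays. Modify the process so that every ancilla of stage $t-A$ is resolved exactly at age $A$. By monotonicity, it suffices to bound the modified process.

Let $f_j(a)$ be the largest probability that an ancilla of stage $t-A+j$ is pending at age $a$. Then $f_0(a)\le\lambda^{a-A}$ and $f_j(0)=1$. If an ancilla is pending at age $a+1$, then either a parent is pending at age $a+9$, or the ancilla is pending at age $a$ and its age-$a$ coin shows tails. That coin is independent of whether it is pending at age $a$. Therefore
\begin{equation}
f_j(a+1)\le2f_{j-1}(a+9)+\tfrac12f_j(a).
\end{equation}
Since $2\lambda^8+\frac12\le\lambda$, induction on $j$ and then on $a$ gives $f_j(a)\le\lambda^{a+j-A}$ for $0\le j\le A$. In particular, $f_A(a)\le\lambda^a$.

In the modified process, the status of a stage-$t$ ancilla depends only on its own coins and those of its ancestors fewer than $A$ stages back. It shares such coins with at most $\sum_{j<A}4^j<4^A$ ancillas of its stage, counting itself. We can thus split the group into $4^A$ classes, each with mutually independent statuses. If a class has size $b'$ and $X$ pending members, then $\mathbb{E}\,2^X\le e^{\lambda^ab'}$. Markov's inequality gives $\Pr[X\ge2\lambda^ab'+s]\le2^{-s}$. A union bound over the classes proves the lemma.
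\end{proof}

\subsection{Proof of Theorem~\ref{thm:compile}}

We may assume $M\le K$. Put $s=c_1L$ for a large constant integer $c_1$.

\emph{Layout.} Give each group a register of $b_a$ slots for each age $a\le A$. After the attempts of a round, Lemma~\ref{lem:route} moves the pending ancillas to the register for the next age. Everything left behind is measured in the $X$ basis, which completes the resolution of the successful ancillas.

A slot of age $a<A$ receives one state of each order $j\le a$, and it selects the one it needs by Lemma~\ref{lem:route}. These states come from a factory for that group and age, with $m=b_a$, $\ell=a+1$ and $g_*=O(L)$. The factory runs one generation per round and finishes just before its output is needed. A slot of age $A$ receives the state of Lemma~\ref{lem:det} for each of the $2(A+1)$ angles $\pm2^j\theta$ with $j\le A$, and it routes the ancilla to the appropriate one. The layout depends only on the groups, so it is the same in all lanes.

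The factory inputs and the states of Lemma~\ref{lem:det} are prepared directly. We approximate each gate in their preparation to accuracy $2^{-s}$, using $s^{O(1)}$ gates from $\{H,T,\mathrm{CNOT}\}$~\cite{dawson}. These are the only $T$ gates. Preparations for different stages overlap in time, so we charge each one its full space-time volume, including the cost $L^3$ of a $T$ gate. An age-$A$ slot then costs $O((A+1)L^{c_0})$ sites, for an absolute constant $c_0$. Let $A$ be the least positive integer with
\begin{equation}\label{eq:cutoff}
\lambda^A(A+1)L^{c_0}\le1.
\end{equation}
Then $A=O(\log L)$ and $4^A=L^{O(1)}$.

\emph{Width.} In a given round, at most one stage has age $a$. Its groups have at most $2\lambda^aK+ML^{O(1)}$ slots of that age in each lane. Likewise, for each pair $(a,g)$, at most one stage is running generation $g$ of its age-$a$ factories. The slots of age below $A$, their routing and their factories therefore occupy
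\begin{equation}
\sum_{a<A}\ \sum_{g\le g_*}O\Big(\big(\lambda^{a+g}K+ML^{O(1)}\big)(a+1+5g)\Big)=O(K)+ML^{O(1)}
\end{equation}
sites. The factory inputs occupy $ML^{O(1)}$ sites. By Eq.~\eqref{eq:cutoff}, the age-$A$ slots occupy $O(K)+ML^{O(1)}$ sites.

\emph{Depth.} The preparations start $L^{O(1)}$ rounds before the first stage and do not involve the data. The stages take $O(D)$ rounds, and the last ancilla is resolved $A$ rounds later.

\emph{Error.} First take all synthesized gates and deterministic rotations to be exact. The circuit then agrees with the process of Lemma~\ref{lem:backlog} until a register overflows or a factory fails. If neither happens, it applies the target exactly. The probabilities of these events do not depend on the input. By Lemmas~\ref{lem:factory} and~\ref{lem:backlog}, their total over all lanes, stages and groups is at most $kKD\,s^{O(1)}2^{-\Omega(s)}$. Restoring the approximations changes the channel by at most $kKD\,s^{O(1)}2^{-s}$ in diamond norm. For large enough $c_1$, the total error is at most $\eps$. \qed

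\clearpage
\begin{center}\textbf{\large Supplementary Information}\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

These notes prove Theorem~\ref{thm:ft}. Throughout, $p$ is below a sufficiently small constant.

\section{Notation and preliminary lemmas}

Call a random set \emph{dilute} if it is locally stochastic with a rate that tends to zero with $p$, uniformly in the system size. Bounded neighborhoods of dilute sets in bounded-degree graphs are dilute. So are unions of boundedly many dilute sets, even dependent ones. In both cases, if the new set contains a set $S$, then an old set contains one of $O(1)^{|S|}$ specified sets of size $\Omega(|S|)$. When we exclude a failure event, we define the residual error to be trivial on it.

\begin{lemma}\label{lem:cluster}
Let $E$ be a dilute subset of a bounded-degree graph with $N$ vertices.
(i) With probability at least $1-N2^{-d}$, no connected set of size at least $d$ has half or more of its vertices in $E$.
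(ii) Let $\Gamma_i$ be disjoint sets, possibly depending on $E$, each with at least half of its vertices in $E$. Suppose each lies in a connected set $\Gamma_i^+$ of size at most $\kappa|\Gamma_i|$, for a constant $\kappa$. Then $\bigcup_i\Gamma_i^+$ is dilute.
\end{lemma}

\begin{proof}
Let $z$ bound the degree, and let $q$ be the rate of $E$. For a nonempty set $S$, at most $(ez)^s$ sets of size $s$ contain $S$ and have every component meeting $S$~\cite[Lemma 2]{gottesman}. A fixed set of size $s$ has a fraction at least $\alpha$ in $E$ with probability at most $(2q^\alpha)^s$.

For (i), take $\alpha=1/2$, and sum over single vertices $S$ and over $s\ge d$. For (ii), suppose $S\subseteq\bigcup_i\Gamma_i^+$. The union of those $\Gamma_i^+$ that meet $S$ is a set of the kind counted above, with a fraction at least $\alpha=1/(2\kappa)$ in $E$. Summing over $s\ge|S|$ gives probability $O(q^\alpha)^{|S|}$.
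\end{proof}

We apply this lemma to minimum-weight decoding for sparse parity constraints. Join two variables if they share a constraint. The sum of the error and its correction splits into connected components, called \emph{clusters}, each satisfying all the constraints. At least half of every cluster lies in the error, since otherwise adding the cluster to the correction would lower its weight. In particular, consider a transversal measurement of an LDPC code of distance $d$. On the event in (i), it is decoded correctly for \emph{every} error supported in $E$.

We describe CSS codes by cochain complexes of bounded length with sparse differentials $\delta$. The qubits lie in degree $0$. The $X$ stabilizers are the coboundaries, and the $Z$ checks are the rows of $\delta^0$. The logical basis states are uniform superpositions over the classes in $H^0$. The distances $d_X$ and $d_Z$ are the least weights of a nontrivial cocycle and of a nontrivial cycle.

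\begin{lemma}\label{lem:product}
Suppose $H^0(P)\otimes H^0(P')$ is the only nonzero summand in the K\"unneth formula for $H^0(P\otimes P')$. Then $d_X(P\otimes P')$ is at least the $d_X$ of either factor, and likewise for $d_Z$.
\end{lemma}

\begin{proof}
A nontrivial cocycle $x$ pairs nontrivially with some $y\otimes y'$, where $y$ and $y'$ are degree-$0$ cycles. Contracting $x$ with $y'$ gives a cocycle of $P$ that pairs nontrivially with $y$ and has weight at most $|x|$. The other cases are symmetric.
\end{proof}

Finally, we fix a family of expanders. For a large constant $\Delta$, there is a $\gamma>0$ with the following property. For all large even $m$, some bipartite graph with $m$ bits of degree $\Delta$ and $m/2$ checks of degree $2\Delta$ expands every set of at most $\gamma m$ vertices, on either side, by $7/8$ of its degree. Random biregular graphs have this property~\cite{hoory}. Every such nonempty set contains a vertex for which at least $3/4$ of its neighbors are adjacent to no other vertex of the set. We call these neighbors \emph{unique}. Let $G$ be the $(m/2)\times m$ incidence matrix. The code $\ker G$ has dimension at least $m/2$ and distance greater than $\gamma m$.

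\section{Batched state preparation}

This is the batched preparation of Ref.~\cite{xu}, and the next lemma adapts their soundness argument. We choose the output blocks differently, which avoids a rank condition on $G$.

\begin{lemma}\label{lem:peel}
Let $u$ range over one side of the expander. Let $v$ range over a subset of the other side that omits at most one neighbor of each $u$. Suppose a matrix $H$ and vectors $g_u,e_v$ satisfy $He_v=\sum_{u\sim v}g_u$ for all $v$, with at most $\gamma m$ nonzero $g_u$. Then there are vectors $h_u$ with
\begin{equation}
Hh_u=g_u,\qquad\sum_u|h_u|\le\sum_v|e_v|.
\end{equation}
Each nonzero entry of $h$ is joined to a nonzero entry of $e$ by a path through nonzero entries of $h$ in the same coordinate, with steps of length at most two in the expander.
\end{lemma}

\begin{proof}
Among the $u$ with $g_u\ne0$, choose one for which more than half of its neighbors are unique and lie in the given subset. Each such neighbor has $He_v=g_u$. Let $h_u$ be the lightest of these vectors $e_v$. Set all of them to zero, add $h_u$ to $e_v$ at the other neighbors of $u$, and set $g_u=0$. The hypothesis is preserved, and $\sum_v|e_v|$ falls by at least $|h_u|$. Repeat until $g=0$. Every entry of $h_u$ comes either from an original $e_v$ with $v\sim u$ or from an earlier $h_{u'}$ with $u'\sim v$, which gives the paths.
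\end{proof}

\begin{lemma}\label{lem:prep}
Let $Q$ be a CSS LDPC code of length $n$ and distance at least $d$. Then $t$ blocks of $Q$ can be prepared in the logical all-$\ket{+}$ or all-$\ket{0}$ state in constant depth with $O((t+d)n)$ qubits. Except with probability $O((t+d)n)2^{-d/2}$, the output error is a Pauli operator on a dilute set, determined by the faults.
\end{lemma}

\begin{proof}
We treat $\ket{+}$; the other case is dual. Take an information set of $\ker G$, and greedily choose a subset $I$ in which no two bits share a check. Then $|I|=\Omega(m)$. Choose $m=\Theta(t+d)$ with $|I|\ge t$ and $\gamma m\ge d$.

Let $H_X$ and $H_Z$ be the check matrices of $Q$, with $r_X$ rows in $H_X$. Use qubits $x\in\F_2^{n\times m}$ and $y\in\F_2^{r_X\times m/2}$. Consider the product code with $Z$ checks
\begin{equation}
S=H_Zx,\qquad S'=xG^T+H_X^Ty,
\end{equation}
and $X$ stabilizers $(H_X^Tw,\,wG^T)$ for $w\in\F_2^{r_X\times m}$. The protocol has two steps. Both are constant-depth Clifford circuits, so their faults propagate to dilute data errors and dilute outcome errors. By Lemma~\ref{lem:cluster}(i), we may assume that all decoding clusters have size below $d/2$.

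\emph{Step 1.} Prepare all qubits in $\ket{+}$ and measure $(S,S')$. Decode the outcomes using the sparse relation $SG^T=H_ZS'$, and apply an $X$ operator with the corrected syndrome. Without errors, this prepares the uniform superposition over $\mathcal Z=\{(x,y):S=0,\ S'=0\}$.

A cluster $(g,e)$ of residual errors in $(S,S')$ satisfies $gG^T=H_Ze$. Lemma~\ref{lem:peel} gives $h$ with $H_Zh=g$ and $|h|\le|e|$. Each column of $e+hG^T$ lies in $\ker H_Z$ and has weight below $d$. It is therefore an $X$ stabilizer of $Q$, so $e+hG^T=H_X^Ty'$ for some $y'$. Thus the cluster is the syndrome of the $X$ error $(h,y')$. The corrected syndrome is valid, and this cluster leaves that error on the state. The part $y'$ may be large, but it is harmless because $y$ is measured next in the $X$ basis.

\emph{Step 2.} Measure in the $X$ basis all of $y$ and the columns of $x$ outside $I$. The projection of $\mathcal Z$ onto the columns in $I$ is all of $(\ker H_Z)^I$, because $\mathcal Z$ contains $\ker H_Z\otimes\ker G$. Hence a possible error-free outcome $\mu$ extends to a vector $(\nu,\mu)\in\mathcal Z^\perp$, and the remaining state is $Z^\nu$ applied to $|I|$ blocks in logical $\ket{+}$. Decode $\mu$ using the $X$ stabilizer generators indexed by columns outside $I$, which act only on measured qubits. Then apply the corresponding $Z^\nu$.

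A cluster of residual errors, with part $e$ on $x$ and part $g$ on $y$, satisfies $H_Xe=gG$ on the columns outside $I$. Each check has at most one neighbor in $I$, so Lemma~\ref{lem:peel} gives $h$ with $H_Xh=g$ and $|h|\le|e|$. Outside $I$, each column of $e+hG$ lies in $\ker H_X$ and has weight below $d$, so it is a $Z$ stabilizer of $Q$. Also $(hG,H_Xh)\in\mathcal Z^\perp$, since it is a combination of the checks $S'$. The corrected outcome is therefore valid, and the cluster is equivalent to the output error $Z^{hG}$ on the columns in $I$.

In both steps, a cluster together with its $h$ and its output error forms a connected set, larger than the cluster by at most a constant factor, in a bounded-degree graph on the array positions. Lemma~\ref{lem:cluster}(ii) shows that the output error is dilute. The same argument applies jointly to all preparations in one time step.
\end{proof}

\section{Batched code switching}

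\subsection{Elementary steps}

To \emph{refresh} a block, prepare a logical Bell pair from fresh $\ket{+}$ and $\ket{0}$ blocks. Teleport the data by a transversal Bell measurement, and apply the logical Pauli correction~\cite{knill}. An input error reaches only the two measured blocks. It may be any operator supported on a dilute set. Indeed, expand it in Pauli operators and apply Lemma~\ref{lem:cluster}(i). Every term is decoded correctly, so after the correction every term gives the same output state, up to a scalar. The output error is a dilute Pauli error that comes only from the fresh blocks and the faults of this step.

We refresh all live blocks after every operation. Each measured block then sees errors from only a bounded number of dilute sets, and errors do not accumulate. Consequently, the following operations are exact at the logical level unless a preparation or a decoding fails: preparation, transversal measurement, logical Paulis, and any constant-depth circuit that preserves the code space.

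A sparse chain map $\varphi:P\to P'$ gives such a circuit, the homomorphic CNOT~\cite{huang}. Its logical action is $\ket{a,a'}\mapsto\ket{a,a'+\varphi_*a}$. It lets us implement, in either direction, the correspondence
\begin{equation}\label{eq:teleport}
\sum_{a:\ \varphi_*a=a'}\ket{a}_P\ \longleftrightarrow\ \ket{a'}_{P'},\qquad a'\in\mathrm{im}\,\varphi_*,
\end{equation}
extended linearly and up to normalization. To go from $P$ to $P'$, prepare $P'$ in $\ket{0}$, apply the CNOT, and measure $P$ in the $X$ basis. The outcome annihilates $\ker\varphi_*$, so a logical $Z$ on $P'$ removes its phase. To go from $P'$ to $P$, prepare $P$ in $\ket{+}$, apply the CNOT, and measure $P'$ in the $Z$ basis. The outcome lies in $\mathrm{im}\,\varphi_*$, and we shift $P$ by a preimage.

\subsection{The code for a site}

Delete the dependent rows of $G$, and let $\mathcal R$ be the complex with differential $G$ in degrees $0,1$. Let $\mathcal R^T$ be its transpose in degrees $-1,0$. Both have cohomology only in degree $0$. For an information set $J$ of $\ker G$, projection and inclusion give sparse chain maps
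\begin{equation}\label{eq:info}
\mathcal R\to\F_2^J,\qquad\F_2^J\to\mathcal R^T
\end{equation}
that are isomorphisms on cohomology.

Each site is a block of the hypergraph product code $W=\mathcal R\otimes\mathcal R^T$~\cite{tillich}. Its logical qubits, indexed by $J\times J$, are the lanes. We take $m=\Theta(\sqrt k)$ with $|J|^2\ge k$ and fill surplus lanes with dummy data. The code has length $O(k)$ and, by Lemma~\ref{lem:product}, distance $\Omega(\sqrt k)$. The elementary steps give exact preparations, measurements and CNOTs on sites, as well as Paulis that depend on the lane.

\subsection{Switching between sites and blocks}

A \emph{systematic basis} for a CSS code is a list of cocycles $\alpha_1,\dots,\alpha_r$ with three properties. They are independent modulo coboundaries. Their binary span is the kernel of a sparse matrix. On some $r$ coordinates, they restrict to the unit vectors. The list need not span all the logical qubits.

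Every CSS LDPC code has a systematic basis for all its logical qubits. To find one, choose an information set for the space of coboundaries. The cocycles that vanish on it represent every class exactly once and form the kernel of a sparse matrix. A basis of this kernel in systematic form is the canonical basis used in Ref.~\cite{xu}.

\begin{lemma}\label{lem:switch}
Let $Q$ be a CSS LDPC code of length $n$ with a systematic basis of size $r$. A bounded number of elementary steps converts $r$ sites into one block of $Q$ per lane, encoded in this basis, or converts back. All codes involved have total length $O(nk)$ and distance at least $\min(d(Q),d(W))$.
\end{lemma}

\begin{proof}
We first encode every lane into $Q$, using exact operations on $O(n)$ sites. Put the data on the $r$ distinguished co$ $ordinates and $\ket{+}$ on the rest, and measure the sparse matrix whose kernel is the span of the basis. Every data string has a unique extension to this kernel. The outcome is therefore independent of the data and can be cancelled by $X$ gates on the other coordinates. This maps $\ket{z}$ to $\ket{\sum_iz_i\alpha_i}$.

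Now measure the $X$ checks of $Q$. Fix their signs with a $Z$ operator that commutes with every $X^{\alpha_i}$. Such an operator exists because the $\alpha_i$ are independent modulo coboundaries. This completes the encoding. To undo it, encode halves of $r$ Bell pairs in the same way, and teleport the data with a transversal Bell measurement.

It remains to pass between $n$ sites whose lanes lie in the code space of $Q$ and physical blocks of $Q$. Write $Q=(Q^{-1}\to Q^0\to Q^1)$ and $Q^{\ge0}=(Q^0\to Q^1)$. Consider the sparse chain maps
\begin{equation}
W\otimes Q^0\ \leftarrow\ W\otimes Q^{\ge0}\ \to\ W\otimes Q\ \to\ \F_2^J\otimes\mathcal R^T\otimes Q\ \leftarrow\ \F_2^{J\times J}\otimes Q.
\end{equation}
The first is projection, the second is inclusion, and the last two come from Eq.~\eqref{eq:info}. The left end consists of $n$ sites, and the right end has one block of $Q$ per lane.

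In each lane, the first map induces the inclusion of the cocycles of $Q$ into $\F_2^n$. The second induces the quotient by the coboundaries, and the last two induce isomorphisms. A code state of $Q$ is supported on cocycles and invariant under coboundaries, so Eq.~\eqref{eq:teleport} applies at every step, in either direction. By Lemma~\ref{lem:product}, the first three codes have distance at least $d(W)$, and the last two have distance at least $d(Q)$.
\end{proof}

\section{Parallel CCZ gates}

We use a cup product on a threefold product of classical codes, following Refs.~\cite{golowichlin,gtz}.

\begin{lemma}\label{lem:ccz}
For each length $n$ in Fact~\ref{fact:mult}, there are three CSS LDPC codes of length $O(n^3)$ and distance $n^{\Omega(1)}$, with systematic bases of a common size $r=\Omega(n^3)$. A constant-depth circuit of $\CCZ$ gates preserves their joint code space and acts as $\CCZ^{\otimes r}$ in these bases.
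\end{lemma}

\begin{proof}
Let $H_C$ and $H_{C'}$ be sparse check matrices, and delete the dependent rows of $H_{C'}$. For each row $h$ of $H_{C'}$, append to $H_C$ a basis of the words of $C^\perp$ that are supported within $\mathrm{supp}(h)$. The matrix $H_C$ stays sparse and keeps its kernel.

The bilinear form $\sum_xh_xa_xb_x$ vanishes when $a$ and $b$ both lie in the restriction of $C$ to $\mathrm{supp}(h)$. That restriction is the kernel of the appended rows. By linear algebra, there are bilinear forms $\mu_h$ and $\nu_h$, involving only these rows and these coordinates, with
\begin{equation}\label{eq:leibniz}
\sum_xh_xa_xb_x=\mu_h(H_Ca,b)+\nu_h(a,H_Cb)\qquad\text{for all }a,b\in\F^n.
\end{equation}

Let $\mathcal X$ be the complex with differential $H_C$ in degrees $0,1$. Let $\mathcal Y$ be the complex with differential $H_{C'}^T$ in degrees $-1,0$. Define a trilinear map $\tau:\mathcal X\otimes\mathcal X\otimes\mathcal Y\to\F$ on the components of total degree zero by
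\begin{equation}
\tau(a^0,b^0,c^0)=\sum_xa_xb_xc_x,\quad
\tau(a^1,b^0,w^{-1})=\sum_hw_h\mu_h(a,b),\quad
\tau(a^0,b^1,w^{-1})=\sum_hw_h\nu_h(a,b),
\end{equation}
where superscripts denote degrees. In characteristic two, Eq.~\eqref{eq:leibniz} says that $\tau$ vanishes on coboundaries. Put
\begin{equation}
P_1=\mathcal Y\otimes\mathcal X\otimes\mathcal X,\qquad
P_2=\mathcal X\otimes\mathcal Y\otimes\mathcal X,\qquad
P_3=\mathcal X\otimes\mathcal X\otimes\mathcal Y.
\end{equation}
Applying $\tau$ in each of the three directions gives a map on $P_1\otimes P_2\otimes P_3$ that vanishes on coboundaries. Its restriction $\Phi$ to $P_1^0\times P_2^0\times P_3^0$ is a trilinear form in which each variable occurs boundedly often. On cocycles, $\Phi$ depends only on the cohomology classes.

The complex $\mathcal Y$ has cohomology only in degree $0$, and $\mathcal X$ has no negative degrees. Lemma~\ref{lem:product} therefore applies and gives $d_Z(P_i)\ge d(C')$ and $d_X(P_i)\ge d(C)$. Also $d(C)\ge d(C')$, since the coordinatewise square of a word of $C$ lies in $C'$ and has the same support.

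Let $I$ be an information set of $C$. For $i\in I$, let $g_i\in C$ be the word that restricts to the $i$-th unit vector on $I$, and let $e_i\in\mathcal Y^0$ be the $i$-th unit vector. For $u=(i,j,l)\in I^3$, define the cocycles
\begin{equation}
\alpha_u=e_i\otimes g_j\otimes g_l,\qquad
\beta_u=g_i\otimes e_j\otimes g_l,\qquad
\gamma_u=g_i\otimes g_j\otimes e_l.
\end{equation}
In each direction, $\sum_xe_i(x)g_{i'}(x)g_{i''}(x)$ equals $1$ if $i=i'=i''$ and vanishes otherwise. Thus $\Phi(\alpha_u,\beta_v,\gamma_w)$ equals $1$ if $u=v=w$ and vanishes otherwise. In particular, each of the three lists is independent modulo coboundaries.

Expand $\F$ in a binary basis containing $1$, which gives binary LDPC codes. The binary span of the $\alpha_u$ consists of the vectors supported on $I\times[n]\times[n]$ in the component $\mathcal Y^0\otimes\mathcal X^0\otimes\mathcal X^0$, whose slices lie in $C\otimes C$ and whose entries on $I^3$ lie in $\F_2$. These are sparse constraints, so the $\alpha_u$ form a systematic basis. The same holds for the $\beta_u$ and the $\gamma_u$.

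Finally, choose $\xi\in\F$ of trace $1$. The phase $(-1)^{\mathrm{tr}(\xi\Phi)}$ is a product of $\CCZ$ gates with boundedly many gates per qubit. It preserves the code space and acts as $\CCZ$ on each of the $|I|^3$ logical triples.
\end{proof}

\section{Proof of Theorem~\ref{thm:ft}}

Put $d_*=c_2L$ for a large constant $c_2$. For large enough $c$, the code $W$ has distance at least $d_*$. Sites already support preparation, measurement, CNOT and lane-dependent Paulis. We implement the other operations as follows.

\emph{$\CCZ$ gates.} Take the shortest codes in Lemma~\ref{lem:ccz} that have distance at least $d_*$. Their length is $L^{O(1)}$, by the spacing of the lengths in Fact~\ref{fact:mult}. Pack the $\CCZ$ gates of a layer into sets of $r$, padding the last set. Switch the operands into the three codes by Lemma~\ref{lem:switch}, apply the physical circuit, refresh, and switch back. The physical circuit turns a dilute Pauli error into an operator supported on a dilute set, which the refresh removes. Each gate costs $O(k)$ qubits, and the padding costs $kL^{O(1)}$.

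\emph{$H$ gates and conditional swaps.} A $\CCZ$ with one operand in $\ket{1}$ is a CZ. A CZ onto $\ket{+}$ followed by an $X$ measurement teleports a qubit through $H$, up to a Pauli. We therefore have Toffoli gates as well. A conditional swap is three Toffoli gates, controlled by a site that is set to $\ket{0}$ or $\ket{1}$ in each lane by a Pauli.

\emph{$T$ gates.} Three-dimensional color codes are CSS LDPC codes with one logical qubit, length $O(d_*^3)$, distance at least $d_*$ and a transversal $T$ gate~\cite{kubica}. Switch the site into one such block per lane, apply the gate, and switch back. The cost of $O(kL^3)$ qubits is covered by the definition of width.

\emph{Lane permutations.} Take a constant-rate hypergraph product code of length $O(d_*^2)$ and distance at least $d_*$. Collect the sites that undergo the same permutation and switch them into blocks of this code. Each block now belongs to one lane. Permute the blocks with two layers of swaps and switch back. The padding costs $kL^{O(1)}$ qubits for each of the at most $M$ permutations.

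Each layer thus takes a bounded number of elementary steps and uses a bounded number of different codes, all of length at most $kL^{O(1)}$. Lemma~\ref{lem:prep}, applied with $d=d_*$, supplies the fresh blocks at constant overhead, plus $kL^{O(1)}$ qubits for the minimum batch size. The total is $O(k(K+ML^c))$ qubits and depth $O(D)$.

For the second part of the theorem, apply Lemma~\ref{lem:switch} $b$ times in parallel to the code $Q$. Every code that occurs is needed in at least $b\ge d_*$ copies, so Lemma~\ref{lem:prep} has constant overhead. The cost is $O(bkn)$ qubits and constant depth.

The physical circuit is fixed in advance except for its Pauli corrections. Its failure events are those of Lemmas~\ref{lem:cluster}(i) and~\ref{lem:prep}, and they depend only on the faults. Their total probability is at most the number of locations times $O(2^{-d_*/2})$, which is below $\eps$ for large enough $c_2$. Outside these events, every logical operation is exact, and the last refresh leaves a dilute Pauli error. \qed

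\end{document}
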